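\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Wh}{Wh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
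\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title[Milnor's condition for space forms]{Milnor's condition for compact spherical-Euclidean space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group acts freely on a sphere if and only if it has periodic cohomology and no dihedral subgroup. We study what replaces the second condition when a uniform lattice is to act freely and cocompactly on $S^l\times\R^n$. To each dihedral subgroup we attach a vector bundle over a mapping torus, whose monodromy raises the rotations to a power of $2$. The action exists if these bundles have nowhere vanishing sections, and their top Stiefel-Whitney classes give obstructions. This decides the existence problem for cocompact Kleinian groups and, apart from one explicitly described case, for all groups $\Z^n\rtimes G$ with $G$ finite. The answer depends on the order of $2$ modulo odd primes. In general it is not determined by the finite subgroups and their isotropy representations.
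\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Compact spherical-Euclidean space forms}

The following notation is fixed for the whole paper.

\begin{itemize}
\item $\Gamma$ is a virtually torsionfree uniform lattice in a Lie group with finitely many components, and $X\cong\R^n$ is the quotient of the Lie group by a maximal compact subgroup. The action on $X$ need not be effective;
\item $\pi\subseteq\Gamma$ is a torsionfree normal subgroup of finite index which preserves the orientation of $X$. We put $G=\Gamma/\pi$ and $B=X/\pi$. The preimage of $H\subseteq G$ in $\Gamma$ is $\Gamma_H$;
\item A \emph{space form for $\Gamma$} is the quotient of a free, proper and cocompact topological $\Gamma$-action on $S^l\times\R^n$, for some $l\ge2$;
\item A group is \emph{periodic} if it has no subgroup $\Z/p\times\Z/p$ with $p$ prime;
\item A \emph{dihedral subgroup} is a subgroup $D=A\rtimes\langle z\rangle$, where $A$ is cyclic of odd order $m>1$ and $z$ is an involution inverting $A$. The product of the primes dividing $m$ is $\bar m$;
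\item For $D\subseteq\Gamma$ dihedral, $\nu_D$ is the normal bundle of $X^D$ in $X^A$, and $k_D$ is its rank.
\end{itemize}

Davis and L\"uck~\cite{DL} compute the structure sets of certain manifolds $T^n\times_{\Z/p}S^l$. These are space forms for $\Z^n\rtimes\Z/p$, and they are to infinite groups what lens spaces are to finite ones. We take up the problem that precedes any such classification: which groups have a space form?

Periodicity is necessary, because the finite subgroups act freely on a finite-dimensional homotopy sphere. For $n=0$, Milnor~\cite{Mi} showed that there can be no dihedral subgroup, and Madsen, Thomas and Wall~\cite{MTW} proved that these two conditions suffice. For $n>0$, Hambleton and Pedersen~\cite{HP1} discovered that dihedral subgroups can occur. Our subject is the condition that takes the place of Milnor's.

\subsection{The groups $\Z^n\rtimes G$ and Kleinian groups}

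Call an odd number $m$ \emph{exceptional} if $-1$ is a power of $2$ modulo $m$, but there is no prime $p\mid m$ such that $-1$ is a power of $p$ modulo $\bar m/p$. No prime power is exceptional; $505$ is.

\begin{theorem}[Space forms for $\Z^n\rtimes G$]\label{the:split}
Let a finite group $G$ act on $\Z^n$, and put $\Gamma=\Z^n\rtimes G$. Consider the following conditions.
\begin{enumerate}[(a)]
\item $G$ is periodic;
\item For every dihedral subgroup $D\subseteq G$, the sign representation of $D$ occurs in $\R^n$;
\item It occurs at least twice if $-1$ is a power of $2$ modulo $m=|D|/2$.
\end{enumerate}
If they hold, then for infinitely many $l$ there is a free smooth $G$-action on $T^n\times S^l$ whose quotient is a space form for $\Gamma$. Conversely, if $\Gamma$ has a space form, then \textup{(a)} and \textup{(b)} hold, and \textup{(c)} holds whenever $m$ is not exceptional.
\end{theorem}

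\begin{theorem}[Space forms for Kleinian groups]\label{the:Kleinian}
A uniform lattice in $\mathrm{PSL}_2(\mathbb C)$ has a space form if and only if it contains neither $\Z/2\times\Z/2$ nor a dihedral group of order $2p$, where $p$ is an odd prime modulo which $2$ has even order.
\end{theorem}

\subsection{Arbitrary lattices}

Let $\Gamma$ be periodic and let $D=A\rtimes\langle z\rangle\subseteq\Gamma$ be dihedral. Define
\[
C_D=\bigl\{(g,j)\in N_\Gamma(A)\times\Z \bigm| gz=zg,\ gag^{-1}=a^{2^j}\text{ for all $a\in A$ of prime order}\bigr\}.
\]
This group acts properly and cocompactly on the contractible manifold $X^D\times\R$, and it acts on $\nu_D$. So there is a top Stiefel-Whitney class
\[
w(D)\in H^{k_D}(C_D;\F_2).
\]
Let $C'_D\subseteq C_D$ be the preimage of a Sylow $2$-subgroup of the image of $C_D$ in $G$. It has odd index. It is torsionfree, since an involution in it would generate $\Z/2\times\Z/2$ together with $z$. Thus $\nu_D$ defines a vector bundle over the closed aspherical manifold
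\[
F_D=(X^D\times\R)/C'_D .
\]
For a prime $p\mid m$, let $C_{D,p}\subseteq C_D$ consist of the pairs for which $2^j$ is a power of $p$ modulo $\bar m/p$. If $m$ is a power of $p$, then $C_{D,p}=C_D$.

\begin{theorem}[Milnor's condition for lattices]\label{the:main}
Suppose that $\Gamma$ is periodic.
\begin{enumerate}[(i)]
\item\label{main:exist} If $\nu_D$ has a nowhere vanishing section over $F_D$ for every dihedral subgroup $D$, then for infinitely many $l$ there is a free smooth $G$-action on $B\times S^l$ whose quotient is a space form for $\Gamma$;
\item\label{main:obstr} If $\Gamma$ has a space form covered by $S^l\times\R^n$, and $D$ is a dihedral subgroup with $k_D<l$, then $w(D)$ vanishes on $C_{D,p}$ for every prime $p\mid m$. In particular $w(D)=0$ if $m$ is a prime power.
\end{enumerate}
\end{theorem}

For $n=0$ these are the theorems of Madsen-Thomas-Wall and of Milnor. The two conditions do not coincide for every lattice, but they do under a gap hypothesis.

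\begin{corollary}\label{cor:gap}
Suppose that $\Gamma$ is periodic, and that for every dihedral subgroup $m$ is a prime power and $\dim X^A>2\dim X^D$. Then $\Gamma$ has space forms of arbitrarily large dimension if and only if all classes $w(D)$ vanish.
\end{corollary}

The obstruction is global. Example~\ref{exa:global} gives a group without space forms, all of whose finite subgroups lie in a subgroup of index two which has one.

\subsection{Earlier work}

Without cocompactness, periodic cohomology is the only condition, by Connolly-Prassidis~\cite{CP} and Adem-Smith~\cite{AS}. The closest earlier result is~\cite[Theorem~8.3]{HP1}, which treats $\Z^n\rtimes D$ for $|D|=2p$ by bounded surgery and constructs space forms when the sign representation occurs twice. Further examples and a survey are in~\cite{HP2}.

There is a discrepancy which should be pointed out. In the form known to us, the theorem of~\cite{HP1} also asserts that two sign summands are necessary, for every $p$. Theorem~\ref{the:split} agrees with this when $2$ has even order modulo $p$. For $p=7,23,31,\ldots$ it shows that one summand suffices. Remark~\ref{rem:seven} explains the reason in classical terms.

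Several of our tools are borrowed. Dress induction was applied to infinite groups by Farrell and Hsiang~\cite{FH}. Equivariant bundles were used to build free actions on products with spheres in~\cite{UY}, and contractible base spaces with small isotropy appear in~\cite{HY}. Section~\ref{sec:vanishing} is modelled on Weiss' comparison of symmetric and quadratic structures~\cite{We}. The obstruction in Section~\ref{sec:obstruction} is a version for families of the semicharacteristic of Lee~\cite{Le} and Davis~\cite{Da}, in the spirit of~\cite{WW}.

The plan is this. Sections~\ref{sec:prelim} and~\ref{sec:signature} define a twisted quadratic signature. Section~\ref{sec:normal} constructs a normal map whose surgery obstruction vanishes over all nilpotent subgroups of $G$. In Section~\ref{sec:vanishing} a section of a normal bundle is turned into a null-cobordism of the twisted signature, and Section~\ref{sec:existence} deduces Theorem~\ref{the:main}~(\ref{main:exist}). Section~\ref{sec:obstruction} proves Theorem~\ref{the:main}~(\ref{main:obstr}), using the Farrell-Jones Conjecture and characteristic cycles. The other results stated above are derived in Section~\ref{sec:special}. The last section lists what remains open.

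\section{Preliminaries about $2$-hyperelementary groups}\label{sec:prelim}

Let $H=A\rtimes P$, where $A$ is cyclic of odd order $m>1$ and $P$ is a $2$-group. Put $J=H\times\langle\tau\rangle$, where $\tau$ has order two. On a tensor square, $\tau$ acts by the flip. Conjugation on $A$ defines $u\colon H\to(\Z/\bar m)^\times$, which we extend to $J$ by $u(\tau)=-1$. Put
\[
J_0=\ker(u\colon J\to(\Z/\bar m)^\times),\qquad H_0=H\cap J_0 .
\]
An involution $z\in H$ is \emph{inverting} if $u(z)=-1$. It then inverts $A$. A Sylow $2$-subgroup of a finite periodic group has at most one involution. Hence in a periodic subgroup of $H$ either all involutions are inverting or none is.

Let $\cO=\Z_2[\zeta_m]$ be the unramified extension of the $2$-adic integers generated by an $m$-th root of unity, and let $\cX$ be the set of characters $A\to\cO^\times$ of order $\bar m$. The group $J/J_0$ acts freely on $\cX$ by $g\chi=\chi^{1/u(g)}$. The Frobenius automorphism acts by $\chi\mapsto\chi^2$.

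For a prime $p\mid m$ let $\Omega_p=H/A^pP$. This is $\Z/p$ with an affine action. Let $\Omega_p'$ be the same set, with $H$ acting through its quotient $P$. Define an element of the Burnside ring
\[
\Theta=[\Theta_+]-[\Theta_-]=\prod_{p\mid m}\bigl([\Omega_p]-[\Omega'_p]\bigr).
\]

\begin{lemma}\label{lem:Theta}
The element $\Theta$ restricts to zero on every subgroup not containing $A$. Its numbers of $A$-fixed points and of $H$-fixed points are odd.
\end{lemma}

\begin{proof}
Such a subgroup is conjugate into some $A^pP$, over which $\Omega_p=\Omega_p'$. The set $\Omega_p$ has no $A$-fixed point, while every fixed set in $\Omega_p'$ has $1$ or $p$ elements.
\end{proof}

We regard a unimodular form on a lattice $T$ as an element of $T\otimes T$.

\begin{lemma}\label{lem:T}
There are a $\Z H$-lattice $T$, a unimodular form $\lambda\in(T\otimes T)^J$, and a $J$-submodule $R\subseteq T\otimes T$ containing $\lambda$, with the following properties.
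\begin{enumerate}[(i)]
\item $T$ is Witt equivalent to the signed permutation lattice of $\prod_{p\mid m}([\Omega_p]-p)$;
\item There is an orthogonal splitting $T_{(2)}=I\perp T_0$, with compatible splittings $\lambda=\lambda_I+\lambda_0$ and $R_{(2)}=R_I\oplus R_0$;
\item $I\otimes\cO$ is a sum of eigenlines $I_\chi$, one for each $\chi\in\cX$. The components $\lambda_\chi\in I_\chi\otimes I_{\chi^{-1}}$ of $\lambda_I$ form a basis of $R_I\otimes\cO$, and $g\lambda_\chi=\lambda_{g\chi}$;
\item $T_0$ is an orthogonal sum of lattices $q\otimes T'$, where $q$ is even and has trivial action. The module $R_0$ is a sum of copies of $\Z_{(2)}[J/H]$;
\item $R$ is projective over $\Z[\langle\tau\rangle]$. If $K\subseteq H$ is periodic and all its involutions are inverting, then $I$ is projective over $\Z_{(2)}K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Z[\Omega_p]\perp-\Z^p$ the sum $v$ of all basis vectors is invariant, primitive and isotropic. Put $T_p=v^\perp/v$ and $T=\bigotimes_pT_p$. This gives~(i).

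Over $\Z_{(2)}$ we have $T_p=I_p\perp q_p$, where $I_p$ and $q_p$ consist of the vectors with coordinate sum zero in the two summands. Put $I=\bigotimes_pI_p$ and $R_I=(I\otimes I)^A$. Each other summand of $T_{(2)}$ has the shape $q_p\otimes T'$. Since $q_p$ is even, its form can be written as $(\mu+\tau\mu)\otimes\lambda'$. Let $R_0$ be spanned by the elements $\mu\otimes\lambda'$ and $\tau\mu\otimes\lambda'$, and put $R=(T\otimes T)\cap(R_I\oplus R_0)$. This gives (ii), (iii) and (iv).

For~(v), note that $\tau$ permutes bases of $R_I\otimes\cO$ and of $R_0$ freely. The homomorphism $u$ is injective on a Sylow $2$-subgroup of $K$, which therefore permutes the lines $I_\chi$ freely.
\end{proof}

\section{The twisted quadratic signature}\label{sec:signature}

Let $H\subseteq G$ be as in Section~\ref{sec:prelim}, and fix an orientation character $w\colon H\to\{\pm1\}$. Unimodular symmetric $\Z H$-lattices act on $L^h_*(\Z\Gamma_H,w)$ by tensor product, through their Witt classes. The Burnside ring acts through permutation lattices, so $[H/K]$ acts as restriction to $\Gamma_K$ followed by induction.

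Let $\cD$ be the derived $\infty$-category of those complexes of $\Z\Gamma_H$-modules which are perfect over $\Z\pi$. The word \emph{perfect} without qualification refers to $\Z\Gamma_H$, and \emph{finite} means equivalent to a finite free complex. For $C,C'\in\cD$ put $C\boxtimes C'=\Z^w\otimes^L_{\Z\pi}(C\otimes C')$, a complex of $\Z H$-modules. The quadratic, symmetric and Tate groups
\[
Q_i(C)=H_i(J;C\boxtimes C),\quad Q^i(C)=H^{-i}(J;C\boxtimes C),\quad \wh Q^i(C)=\wh H^{-i}(J;C\boxtimes C)
\]
form a long exact sequence. For finite $C$ these are Ranicki's $Q$-groups~\cite{R1}. Poincar\'e duality can be checked over $\Z\pi$. If $K$ is perfect and $C\in\cD$, then $K\boxtimes C$ has no Tate cohomology over $H$, and
\begin{equation}\label{eq:large}
[K,C[i]]=0=[C,K[i]]\qquad\text{for large $i$.}
\end{equation}
The second equality follows from the first by duality.

For an $H$-space $Y$ over $B$ we write $\wt Y=Y\times_BX$ and $C^w(Y)=\Z^w\otimes C(Y)$. The diagonal of $\wt Y$ and the inclusion $R\subseteq T\otimes T$ give a natural map of $J$-complexes
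\[
\Delta\colon R\otimes C^w(Y)\to\bigl(T\otimes C(\wt Y)\bigr)\boxtimes\bigl(T\otimes C(\wt Y)\bigr).
\]
Suppose that $H$ acts freely on $Y$, that $C(\wt Y)$ is finite, and that $Y/H$ is a $d$-dimensional Poincar\'e complex with orientation character $w$. By Lemma~\ref{lem:T}~(v) the complex $R\otimes C^w(Y)$ is perfect over $\Z J$. Hence the invariant class $\lambda\otimes[Y]$ is the norm of a unique element of $H_d(J;R\otimes C^w(Y))$. Its image under $\Delta$ is a quadratic Poincar\'e structure $\psi$ on $T\otimes C(\wt Y)$. We denote the cobordism class by
\[
\sigma_T(Y)\in L^h_d(\Z\Gamma_H,w).
\]

\begin{lemma}\label{lem:signature}\
\begin{enumerate}[(i)]
\item $\sigma_T$ is invariant under bordisms satisfying the same assumptions, and $\sigma_T(\Omega\times Y)=[\Omega]\cdot\sigma_T(Y)$ for every finite $H$-set $\Omega$;
\item If $M$ is a closed topological manifold with a free $H$-action over $B$, then $\Theta\cdot\sigma_T(M)$ has odd order;
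\item A degree one normal map $f\colon M/H\to Y/H$ with surgery obstruction $\sigma(f)$ satisfies $T\cdot\sigma(f)=\sigma_T(M)-\sigma_T(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The definition applies equally to pairs, and $C(\Omega\times\wt Y)=\Z[\Omega]\otimes C(\wt Y)$.

(ii) The transfer from the $w$-oriented topological bordism of $B\Gamma_H$ to that of $B\Gamma_P$ is injective at $2$. Since $\Theta$ restricts to zero on $P$, the bordism class $\Theta\cdot[M/H]$ has odd order. Now apply~(i).

(iii) The diagonal sends $[Y/H]$ to the visible structure
\[
\phi_Y\in H_d\bigl(H;(C(\wt Y)\boxtimes C(\wt Y))^{h\tau}\bigr)
\]
of~\cite{We}. Since $R$ is $\tau$-projective, $\lambda$ is the symmetrization of a unique $H$-invariant element $\bar\lambda$ of the coinvariants $R_\tau\simeq R_{h\tau}$. The structure $\psi$ is the product $\bar\lambda\otimes\phi_Y$.

Ranicki's quadratic construction on the stable Umkehr map is $\Gamma_H$-equivariant at the chain level~\cite[II, \S1]{R1}. Hence the orthogonal splitting $C(\wt M)\simeq C(\wt Y)\oplus C(f^!)$ takes the visible structure $\phi_M$ to $\phi_Y\oplus(1+\tau)\psi_f$, where $\psi_f$ is the quadratic kernel. Finally, $\bar\lambda\otimes(1+\tau)\psi_f=\lambda\otimes\psi_f$.
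\end{proof}

\section{A normal map}\label{sec:normal}

From now on $\Gamma$ is periodic. In Sections~\ref{sec:normal}, \ref{sec:vanishing} and~\ref{sec:existence}, the character $w$ records the action of $G$ on the orientation of $B$.

\begin{lemma}\label{lem:Q}
There is a contractible open invariant subset $Q$ of a real $G$-representation such that $Q^K\ne\emptyset$ if and only if $K\subseteq G$ is nilpotent.
\end{lemma}

\begin{proof}
A finite group which is not of prime power order acts smoothly and without fixed points on a Euclidean space~\cite{EL}. Coinduce these actions from all such subgroups of $G$ and take the product. We get a contractible $G$-manifold with isotropy groups of prime power order. Let $U_0$ be an open tubular neighborhood of it in a representation $W_0$. Let $U_1$ be an open tubular neighborhood of $\coprod G/K$, with $K$ nilpotent, in a representation $W_1$. Then $Q=(U_0\times W_1)\cup(W_0\times U_1)$ has the required fixed sets. It is homotopy equivalent to the join $U_0*U_1$, which is contractible.
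\end{proof}

\begin{lemma}\label{lem:E}
There is a nonzero smooth complex $G$-vector bundle $E_0$ over $Q\times B$ such that $G$ acts freely on the sphere bundle $S(E_0)$ and the underlying vector bundle is trivial.
\end{lemma}

\begin{proof}
We use the following result of L\"uck and Oliver~\cite[Theorem~2.7]{LO}. Given representations of the isotropy groups of a finite-dimensional $G$-complex which are compatible under restriction and conjugation, some multiple of them occurs as the fibers of a $G$-vector bundle.

An isotropy group $K$ of $Q\times B$ is nilpotent and periodic. So its elements of prime order generate a normal cyclic subgroup $K_0$ of squarefree order. The sum of the faithful characters of $K_0$ induces a representation on whose unit sphere $K$ acts freely. Its character is proportional to $g\mapsto\mu(|g|)/\varphi(|g|)$, where $\mu$ and $\varphi$ are the functions of M\"obius and Euler. Hence suitable multiples are compatible, and we get a bundle $E_1$ with free sphere bundle.

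Its Chern character is a unit in $H^{\mathrm{ev}}(B;\Q)^G=H^{\mathrm{ev}}(B/G;\Q)$. Choose a bundle $\xi$ over $B/G$ whose Chern character is a positive multiple of the inverse. A large multiple of $E_1\otimes\xi$ is then nonequivariantly trivial.
\end{proof}

Let $E=E_0^{\oplus r}$, where $r$ is a multiple of $2|G|^2$. Let $c$ be its real rank, and put $l=2c-1$ and $d=n+l$. For a subgroup $H\subseteq G$ and a compact smooth $H$-manifold $Z$ over $B$, we also write $E$ for the pullback to $Q\times Z$. We put
\[
Y_Z=S(E\oplus E)\to Q\times Z,\qquad Y=Y_B .
\]
As $Q$ is contractible, the equivariant Euler class of $E$ is a map $e\colon C(\wt Z)\to C(\wt Z)[c]$. Its fiber is $C(\wt{S(E)})$, and the fiber of $e^2$ is $C(\wt Y_Z)$.

\begin{lemma}\label{lem:finite}
The fibers of $e$ and of $e^2$ are finite.
\end{lemma}

\begin{proof}
The complex $C(\wt{S(E_0)})$ is finite-dimensional and free over $\Z\Gamma_H$, and it is perfect over $\Z\pi$. Hence it is perfect. Let $o\in K_0(\Z\Gamma_H)$ be its class. The two fibers have classes $ro$ and $2ro$.

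A cyclic subgroup $K\subseteq H$ fixes a point of $Q$. So $S(E_0)/K$ is homotopy equivalent to a compact manifold of Euler characteristic zero, and $o$ restricts to zero on $\Gamma_K$. In the Swan ring of $H$, the element $|H|^2$ is a sum of classes induced from cyclic subgroups~\cite{Sw}. Therefore $|H|^2o=0$.
\end{proof}

The projection $\pr\colon Y\to Q$ is a smooth bundle with fibers $Y_q\cong B\times S^l$. Thus $Y/G$ has the homotopy type of a finite $d$-dimensional Poincar\'e complex with fundamental group $\Gamma$.

\begin{theorem}[The normal map]\label{the:normal}
There is a smooth degree one normal map $M/G\to Y/G$ whose surgery obstruction $\sigma\in L^h_d(\Z\Gamma,w)$ has the following properties.
\begin{enumerate}[(i)]
\item Its restriction $\sigma_K$ to $\Gamma_K$ vanishes for every nilpotent subgroup $K\subseteq G$;
\item If $\sigma=0$, then $Y$ is $G$-homotopy equivalent to $B\times S^l$ with a free smooth $G$-action.
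\end{enumerate}
\end{theorem}

\begin{proof}
Choose a $G$-homotopy equivalence $Y\to Y_0$ to a finite free $G$-complex, and a $G$-map $h_0\colon Y_0\to Q$. Approximate the composite by a smooth $G$-map $h$ with relatively compact image such that $\pr-h$ is transverse to zero. This is possible since the action is free. The set
\[
M=\{y\in Y\mid\pr(y)=h(y)\}
\]
is a closed manifold because $\pr$ is proper. Its tangent bundle is stably and equivariantly isomorphic to the vertical tangent bundle of $\pr$. So the inclusion gives a normal map. In the same way, a $K$-equivariant homotopy $\gamma$ from $h_0$ to a constant $q\in Q^K$ gives a $K$-equivariant normal bordism $W_\gamma$ from $M$ to the homotopy equivalence $Y_q\to Y$. Such a homotopy exists for every $q\in Q^K$, since $Q$ is contractible. This shows that the degree is one and proves~(i).

(ii) Surgery gives a $G$-equivariant normal bordism $W$ from a homotopy equivalence $M'\to Y$ to $M$. Let $x\in L^h_{d+1}(\Z\pi)$ be the surgery obstruction of $W\cup W_\gamma$. It does not depend on $(q,\gamma)$, because the space of these pairs is connected.

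For a Sylow subgroup $K$, choose $\gamma$ to be $K$-equivariant. Take the obstruction of $(W\cup W_\gamma)/K$, induce it to $\Gamma$ and restrict it to $\pi$. The result is the sum of the obstructions of the translates $W\cup W_{g\gamma}$ for $g\in G/K$, which is $[G:K]\,x$. These indices have no common factor, so $x$ is a restriction from $L^h_{d+1}(\Z\Gamma,w)$. By Wall realization we can change $M'/G$ so that $x=0$. Then $M'$ is $h$-cobordant to $Y_q$. It is diffeomorphic to $Y_q$ since $\Wh(\pi)=0$ by~\cite{BFL}.
\end{proof}

\section{Vanishing of the twisted signature}\label{sec:vanishing}

Let $H\subseteq G$ be as in Section~\ref{sec:prelim}. We let $\tau$ act trivially on $H$-manifolds, and by $-1$ on their tangent and normal vectors. A nowhere vanishing section $s$ of a normal bundle is \emph{admissible} if it is $J_0$-invariant and if, whenever $u(g)$ is a power of $2$, the section $gs$ is homotopic to $s$ through nowhere vanishing $J_0$-invariant sections. Here $g\in J$.

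\begin{theorem}[Vanishing of $\sigma_T$]\label{the:vanishing}
Let $Z$ be a closed smooth $n$-dimensional $H$-manifold over $B$, with an orientation on which $H$ acts by $w$. Let $N\subseteq Z$ be a closed invariant submanifold such that an involution fixing $x\in Z$ is inverting if and only if $x\in N$. Suppose that the normal bundle of $N$ has an admissible section. Then $\sigma_T(Y_Z)=0$ for all sufficiently divisible $r$.
\end{theorem}

The factorization $e^2=e\circ e$ suggests a null-cobordism. It fails to be quadratic only because of a class carried by $N$, which we first remove by surgery.

\subsection{Algebraic surgery and Tate classes}\label{subsec:surgery}

Let $(U,\phi)$ be an $n$-dimensional symmetric Poincar\'e complex in $\cD$. Let $j\colon U\to K$ be a map to a perfect complex, let $V$ be its fiber, and let $F$ be the fiber of $j\boxtimes j$. The cofiber of $V\boxtimes V\to F$ is induced from the $H$-complex $K\boxtimes V$, so it has no Tate cohomology. Hence a class $\wt\phi\in H^{-n}(J;F)$ determines, additively, elements
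\[
b\in H^{-n}(H;K\boxtimes V)=[K^{n-*},V],\qquad t(\wt\phi)\in\wh H^{-n}(J;F)\cong\wh Q^n(V).
\]

Suppose that $\wt\phi$ lifts $\phi$. Put $U'=\cone(b)$ and $W=\cone(K^{n-*}\to V\to U)$, so that $U'$ is the fiber of $W\to K$. Let $F'$ be the fiber of $W\boxtimes W\to K\boxtimes K$. The canonical null-homotopy of $K^{n-*}\to U'$ lifts the image of $\wt\phi$ in $F'$ to a class $\phi'\in Q^n(U')$. The pair $(U',\phi')$ is the result of algebraic surgery, and is again Poincar\'e; see~\cite[I, \S4]{R1}, and~\cite[\S2.4]{CDH} for general Poincar\'e categories. Since $U'\boxtimes U'\to F'$ is an isomorphism on Tate cohomology,
\begin{equation}\label{eq:tate}
\text{the Tate class of $\phi'$ is the image of $t(\wt\phi)$ under $V\to U'$.}
\end{equation}
The same holds after extension of scalars.

\subsection{Surgery along $N$}

Put $U=T\otimes C(\wt Z)$ and $\phi=\Delta(\lambda\otimes[Z])$. Over $\Z_{(2)}$ this splits as $(U_I,\phi_I)\oplus(U_0,\phi_0)$. We apply Subsection~\ref{subsec:surgery} to $U_I$, with
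\[
V=I\otimes C(\wt Z-\wt N),\qquad K=I\otimes C(\wt Z,\wt Z-\wt N),\qquad K^{n-*}\simeq I\otimes C(\wt N).
\]
The last two complexes are perfect over $\Z_{(2)}\Gamma_H$ by Lemma~\ref{lem:T}~(v).

Let $\Sigma\subseteq Z-N$ be the union of the fixed sets of the involutions which are not inverting. Outside $\Sigma\cup N$ all isotropy groups have odd order. So the Tate class of $\lambda_I\otimes[Z]$ is uniquely a sum of classes
\[
\xi_\Sigma\in\wh H^{-n}(J;R_I\otimes C^w(\Sigma)),\qquad\xi_N\in\wh H^{-n}(J;R_I\otimes C^w(N)).
\]
Put $\alpha=\Delta\xi_\Sigma\in\wh Q^n(V)$ and $\beta=\Delta\xi_N\in\wh Q^n(K^{n-*})$.

\begin{lemma}\label{lem:even}
There is a lift $\wt\phi$ of $\phi_I$ over $\Z_{(2)}$ such that $t(\wt\phi)=\alpha+b_*\beta$.
\end{lemma}

\begin{proof}
We first work over $\cO$. Let $1\in\Z$ act on $\cX$ by squaring. The stabilizer in $J\times\Z$ of any $\chi$ is $\{(g,j)\mid u(g)=2^j\}$. By admissibility we can therefore choose nowhere vanishing $J_0$-invariant normal fields $s_\chi$ with
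\begin{equation}\label{eq:sections}
gs_\chi\simeq s_{g\chi}\quad(g\in J),\qquad s_{\chi^2}\simeq s_\chi .
\end{equation}
In particular $s_{\chi^{-1}}\simeq-s_\chi$. Extend a small multiple of $s_\chi$ to a $J_0$-invariant vector field supported near $N$. Its flow $\varphi^\chi_t$ moves $N$ off itself for $0<|t|\le2$. Using the lifted flow we obtain a $J_0$-equivariant map
\[
\Delta_\chi\colon Z\to(\wt Z\times\wt Z-\wt N\times\wt N)/\pi,\qquad x\mapsto(\varphi^\chi_1\wt x,\varphi^\chi_{-1}\wt x),
\]
which is equivariantly homotopic to the diagonal in $(\wt Z\times\wt Z)/\pi$. The complex $F$ is $I\otimes I$ tensored with the twisted chains of the target. Define
\[
\wt\phi=\sum_{\chi\in\cX/J}\tr_{J_0}^J\bigl(\lambda_\chi\otimes(\Delta_\chi)_*[Z]\bigr)\in H^{-n}(J;F)\otimes\cO .
\]
This is a lift of $\phi_I$. By~\eqref{eq:sections} it is independent of the orbit representatives and invariant under Frobenius.

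The map $\Delta_\chi$ parametrizes the graph of $\varphi^\chi_{-2}$. Hence, over $\Gamma_{H_0}$, the map $b$ is $1\otimes\varphi^\chi_{-2}$ on $I_{\chi^{-1}}\otimes C(\wt N)$. By~\eqref{eq:sections} it is homotopic to $1\otimes\varphi_1^\chi$ on $I_\chi\otimes C(\wt N)$.

Now decompose the Tate class of $[Z]$ over $J_0$ into its parts on $\Sigma$ and on $N$. On $\Sigma$ the map $\Delta_\chi$ is the diagonal, so this part contributes $\alpha$ to $t(\wt\phi)$. The part on $N$ is zero unless there is an inverting involution, in which case $[J_0:H_0]=2$. Then the $J_0$-complex $(I_\chi\otimes C(\wt N))\boxtimes(I_{\chi^{-1}}\otimes C(\wt N))$ is obtained by tensor induction from its first factor. On it, $b\boxtimes b$ is tensor induced from $b$, and $\varphi_1^\chi\times\varphi_{-1}^\chi$ is tensor induced from $1\otimes\varphi^\chi_1$. So these maps are $J_0$-equivariantly homotopic, and the part on $N$ contributes $b_*\beta$. The formula holds over $\cO$.

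By Galois descent $\wt\phi$ lies in $H^{-n}(J;F)\otimes\Z_2$. Since $\Z_2$ is faithfully flat over $\Z_{(2)}$, the class $\phi_I$ has a lift over $\Z_{(2)}$, and we can choose one congruent to $\wt\phi$ modulo $|J|$. The expression $t(\wt\phi)-b_*\beta$ is additive in $\wt\phi$. Indeed, the cross term in $(b+b')\boxtimes(b+b')$ factors through the complex induced from $K^{n-*}\boxtimes K^{n-*}$, which has no Tate cohomology. The group $\wh Q^n(V)$ is killed by $|J|$ and injects into $\wh Q^n(V)\otimes\cO$. So the formula holds for the new lift.
\end{proof}

We make this surgery integral. The complex $K\oplus K[1]$ has class zero in $K_0$. By clearing denominators it is the localization of a finite complex $K_1$, and hence a filtered colimit of copies of $K_1$ under multiplication by odd numbers. Cohomology of a finite group commutes with such colimits of bounded complexes. So the map $(j,0)\colon U\to K\oplus K[1]$, which is zero on $U_0$, and the null-homotopy of the image of $\phi$ given by $\wt\phi$, are both defined at some stage.

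We obtain a map $U\to K_1$ with fiber $V_1$, and an integral surgery with trace $W$ and result $(U',\phi')$. The complex $V\oplus U_0$ is a summand of $(V_1)_{(2)}$. Since $b$ becomes null in $U'$, Lemma~\ref{lem:even} and~\eqref{eq:tate} show:
\begin{equation}\label{eq:at2}
\text{at $2$, the Tate class of $\phi'$ is the image of $\alpha+\wh\phi_0$,}
\end{equation}
where $\wh\phi_0$ is the Tate class of $\phi_0$. None of this depends on $r$.

\subsection{The null-cobordism}

Let $(C,\psi)$ be the quadratic complex defining $\sigma_T(Y_Z)$. Thus $C$ is the fiber of $e^2\colon U\to U[2c]$. For any map $f\colon C\to U''$ let $\cN(f)$ be the $(d+1)$-st homology group of the cofiber of
\[
(C\boxtimes C)_{hJ}\to(U''\boxtimes U'')^{hJ}.
\]
Its elements are symmetric structures on the pair $f$ with a quadratic refinement on the boundary. There are a natural map $Q^{d+1}(U'')\to\cN(f)$ and an exact sequence
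\begin{equation}\label{eq:N}
Q_{d+1}(f)\to\cN(f)\to\wh Q^{d+1}(U'').
\end{equation}

Since $R\otimes C^w(Y_Z)$ is perfect over $\Z J$, the cofiber of
\[
(R\otimes C^w(Y_Z))_{hJ}\to(R\otimes C^w(Z))^{hJ}
\]
is $(R\otimes C^w(Z)[2c])^{hJ}$. So $\Delta$ sends $\lambda\otimes[Z]$ to an element $\eta\in\cN(C\to U)$ with boundary $\psi$. This is the class of the disk bundle. Its image in $\wh Q^{d+1}(U)$ is
\[
\theta=\Delta\bigl(e^{-2}\cap(\lambda\otimes[Z])\bigr).
\]
Here $e$ acts invertibly on Tate cohomology, over $Z$ and over its invariant subcomplexes, because $H$ acts freely on $S(E)$.

For large $c$, \eqref{eq:large} shows that $e\colon U\to U[c]$ has a unique lift $x_1\colon U\to V_1[c]$. Let $x\colon U\to U'[c]$ be its composite with $V_1\to U'$. As $c$ is even and $d+1=n+2c$, we can identify $Q^{d+1}(U'[c])$ with $Q^n(U')$, and likewise for $\wh Q$.

\begin{lemma}\label{lem:theta}
If $r$ is sufficiently divisible, then $x_*\theta$ is the Tate class of $\phi'$.
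\end{lemma}

\begin{proof}
Let $\tilde e$ be the $J$-equivariant Euler class of $E$, with $\tau$ acting by $-1$. The restriction of $E\times E$ to the diagonal has Euler class $e\tilde e$. Hence
\[
(e\boxtimes e)\circ\Delta\circ e^{-2}=\Delta\circ v,\qquad\text{where } v=\tilde e\,e^{-1}.
\]
After inverting $2$ we have $\tilde e=e$, and $\wh Q^n(V_1)\to\wh Q^n(U)$ is bijective. By~\eqref{eq:tate} this proves the claim at odd primes.

At $2$ the class $\theta$ has three summands, coming from $\xi_N$, $\xi_\Sigma$ and $\lambda_0\otimes[Z]$. The first is carried by the perfect complex $K^{n-*}$, on which $x_1$ is null by~\eqref{eq:large}. Again by~\eqref{eq:large}, the restrictions of $x_1$ to $I\otimes C(\wt\Sigma)$ and to $U_0$ are $e$ followed by the inclusions into $(V_1)_{(2)}$. In view of~\eqref{eq:at2} it remains to see that $v$ fixes $\lambda_0\otimes[Z]$ and $\xi_\Sigma$.

The first holds because $R_0$ is induced from $H$, where $\tilde e=e$. The module $R_I\otimes\cO$ is induced from $J_0$. An element of prime order in $J_0$ which fixes a point of $\Sigma$ lies in $H$. So over $Q\times\Sigma$ the group $J_0$ acts freely on the sphere bundle defining $\tilde e$. Hence $v$ is an automorphism of the finite group containing $\xi_\Sigma$. It is the $r$-th power of the corresponding automorphism for $E_0$, so it is the identity when $r$ is sufficiently divisible.
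\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:vanishing}]
By Lemma~\ref{lem:theta} and~\eqref{eq:N}, the element $x_*\eta-\phi'$ comes from a quadratic structure on the pair $C\to U'[c]$ with boundary $\psi$.

By~\eqref{eq:large} the map $e$ extends to $W\to U[c]$. Let $x'$ be the composite $U'[c]\to W[c]\to U[2c]$, and let $C'$ be its fiber. Since $x'x=e^2$, the map $C\to U'[c]$ factors through a map $C\to C'$ which is the identity on $U[2c-1]$. The complex $C'$ is built from shifts of $K_1$, of its dual, and of the fiber of $e$. It is finite by Lemma~\ref{lem:finite}.

The complexes $U$ and $U'$ lie in a range of degrees independent of $c$, and the fiber of $C'\to U'[c]$ is $U[2c-1]$. So the induced map on tensor squares is $3c$-connected, up to a constant. For large $c$ our quadratic structure therefore lifts to the pair $C\to C'$.

We check that the duality maps $H^{d+1-i}(C')\to H_i(C',C)$ are bijective, with coefficients in $\Z\pi$. Both groups vanish unless $i$ is near $0$ or near $c$. For $i$ near $0$ the map is Poincar\'e duality $H^{d+1-i}(C)\to H_{i-1}(C)$. For $i$ near $c$ it is the map $H^{d+1-i}(U'[c])\to H_i(U'[c])$ given by $x_*\eta-\phi'$. The contribution of $x_*\eta$ factors through $H^{d+1-i}(U)=0$, and that of $\phi'$ is bijective. Thus $C\to C'$ is a finite quadratic null-cobordism.
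\end{proof}

\section{The construction of space forms}\label{sec:existence}

In this section we assume the hypothesis of Theorem~\ref{the:main}~(\ref{main:exist}). Let $H=A\rtimes P\subseteq G$ be as in Section~\ref{sec:prelim}. Let $N_B\subseteq B^A$ be the set of points fixed by an inverting involution. Two involutions fixing the same point of $B^A$ differ by an element of $A$, so $N_B$ is a closed submanifold.

\begin{lemma}\label{lem:admissible}
The normal bundle of $N_B$ in $B^A$ has an admissible section.
\end{lemma}

\begin{proof}
It suffices to find a nowhere vanishing section over $N_B\times\R$ which is invariant under $\{(g,j)\in J\times\Z\mid u(g)=2^j\}$. Its restriction to $N_B\times\{0\}$ is then admissible.

We work in the universal covering, one orbit of components at a time. A component of $\wt N_B$ has the form $X^D$, where $D\subseteq\Gamma_H$ is dihedral and its rotation subgroup maps onto $A$. Its stabilizer in $\Gamma_H$ is the normalizer of $D$. All reflections of $D$ are conjugate under its rotations. Hence the stabilizer of $X^D\times\R$ in the lifted group is generated by the rotations, by $(z\tau,0)$, and by $C_D\cap(\Gamma_H\times\Z)$. The rotations and $z\tau$ act trivially on $\nu_D$. The last group is conjugate in $C_D$ to a subgroup of $C'_D$, because the centralizer of $z$ in $H$ is a $2$-group. So the hypothesis provides an invariant section.
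\end{proof}

\begin{lemma}[Localization at $B^A$]\label{lem:localization}
For some $a\ge1$, the class $\Theta^a\cdot[B]$ is $H$-bordant over $B$ to a manifold $Z$ which satisfies the hypotheses of Theorem~\ref{the:vanishing}.
\end{lemma}

\begin{proof}
Let $\cU\to B^A$ be an open invariant tubular neighborhood, and let $N_1\subseteq\cU$ be the preimage of $N_B$. Choose invariant smooth functions $\rho_1,\ldots,\rho_a\colon B\to[0,1]$, each supported in a tube around an orbit outside $B^A$, such that the sets $\rho_i^{-1}(1)$ cover $B-\cU$. By Lemma~\ref{lem:Theta}, the products of such a tube with $\Theta_+$ and with $\Theta_-$ are isomorphic $H$-coverings of the tube.

Put $Z_0=B$. Suppose that $f\colon Z_{i-1}\to B$ is transverse to $N_1$. Choose $t\in(0,1)$ which is a regular value of $\rho_if$ both on $Z_{i-1}$ and on $f^{-1}(N_1)$. Delete the parts where $\rho_if>t$ from $Z_{i-1}\times\Theta_+$ and from $-Z_{i-1}\times\Theta_-$, and glue the remainders by the isomorphism of coverings. The result $Z_i$ is bordant to $\Theta\cdot[Z_{i-1}]$. The fold map $Z_i\to Z_{i-1}$ is transverse to $f^{-1}(N_1)$ by the choice of $t$.

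The manifold $Z=Z_a$ maps into $\cU$, and the composite $Z\to B^A$ is transverse to $N_B$. Let $N$ be the preimage of $N_B$. An involution fixing $x\in Z$ fixes its image in $B^A$, so it is inverting exactly if $x\in N$. The section of Lemma~\ref{lem:admissible} pulls back to $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}~\textup{(\ref{main:exist})}]
We use Dress induction~\cite{Dr}, in the form for infinite groups given in~\cite{FH,HTW}. The restriction map
\[
L^h_d(\Z\Gamma,w)\to\prod_HL^h_d(\Z\Gamma_H,w)
\]
is injective after inverting $2$ if $H$ runs over the nilpotent subgroups of $G$. It is injective after localizing at $2$ if $H$ runs over the $2$-hyperelementary subgroups. By Theorem~\ref{the:normal} it therefore suffices to show that $\sigma_H$ vanishes at $2$ for every $H=A\rtimes P$ with $A\ne1$.

Choose $r$ so divisible that Theorem~\ref{the:vanishing} applies to the manifolds $Z$ of Lemma~\ref{lem:localization} for all these subgroups. Localize at $2$. Lemma~\ref{lem:signature} gives
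\[
\Theta^a\cdot T\cdot\sigma_H=\Theta^a\cdot\sigma_T(M)-\sigma_T(Y_Z)=0 .
\]
By induction on $|H|$ we may assume that $\sigma_K=0$ for all proper subgroups $K$. Then an element of the Burnside ring acts on $\sigma_H$ by its number of $H$-fixed points. For $\Theta^a\prod_p([\Omega_p]-p)$ this number is odd. Hence $\sigma_H=0$. Every multiple of $r$ works as well.
\end{proof}

\section{The Stiefel-Whitney obstruction}\label{sec:obstruction}

In this section we prove Theorem~\ref{the:main}~(\ref{main:obstr}). Let $\Gamma$ act freely, properly and cocompactly on $\wt M=S^l\times\R^n$. Fix $D=A\rtimes\langle z\rangle$ with $k=k_D<l$, and a prime $p\mid m$. The assertion does not involve $\pi$, so we may assume that $M=\wt M/\pi$ is orientable. Now $w$ denotes the orientation character of $M/G$.

Let $P$ be the $2$-subgroup of $G$ generated by $z$ and the image of $C'_D$, and put $H=A\rtimes P$. The group $C=C'_D\cap C_{D,p}$ has odd index in $C_{D,p}$, so it suffices to show that $w(D)$ vanishes on $C$. Let $C^0\subseteq C$ be the subgroup where $j=0$. Choose $(g,j)\in C$ which generates $C/C^0\cong\Z$.

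\subsection{The signature as a sheaf}

Choose an invariant subanalytic triangulation of $B$ in which stabilizers fix their simplices pointwise. Let $\Lambda$ be a commutative ring, and let $\cU\subseteq B$ be an open invariant union of open simplices. Consider the $H$-equivariant complexes of sheaves of $\Lambda$-modules on $\cU$ which are constant on open simplices, and whose stalk at $x$ is perfect over $\Lambda H_x$. We call them \emph{sheaves}. Let $\bfL(\cU;\Lambda)$ be their quadratic $L$-theory spectrum with respect to Verdier duality twisted by $w$.

This is Ranicki's simplexwise description of $L$-homology~\cite[\S\S13, 14]{R2}, with stabilizers added. Removing one orbit of simplices at a time filters $\bfL(\cU;\Lambda)$ by shifts of the spectra $\bfL^p(\Lambda H_x,w)$. The construction is functorial under simplicial pushforward, and it takes an orbit of closed simplices to the $L$-theory of the stabilizer. By the characterization of assembly in~\cite[\S6]{DL98}, $\bfL(B;\Lambda)$ is the spectrum of $H_*^{\Gamma_H}(X;\bfL^p_\Lambda)$, and assembly takes sections with compact support over $X$. We need three known facts.

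\begin{enumerate}[(1)]
\item The assembly map $H_*^{\Gamma_H}(X;\bfL_\Z^{\langle-\infty\rangle})\to L_*^{\langle-\infty\rangle}(\Z\Gamma_H,w)$ is injective. This follows from the Farrell-Jones Conjecture for $\Gamma_H$~\cite{BFL} and from~\cite{Ba};
\item Group rings of finite groups over $\Z_2$, $\Q_2$, $\Q$, $\Q_p$ and $\Z_p$ have no negative $K$-theory. So $\bfL^p=\bfL^{\langle-\infty\rangle}$ for them;
\item $\bfL(\cU;\overline\F_2)$ is contractible. Indeed, the quadratic $L^p$-groups of $\overline\F_2H_x$ do not change on dividing by the radical~\cite{Wa}, and they vanish for semisimple algebras over $\overline\F_2$.
\end{enumerate}

Let $\cS$ be the derived direct image of the constant sheaf $\Z$ under the bundle projection $(X\times\wt M)/\pi\to B$. The total space is homotopy equivalent to $M$, and the stalks $C^*(\wt M)$ are perfect because the action on $\wt M$ is free. If $\omega$ is the twisted dualizing complex, then $\RHom(\cS,\omega)\simeq C^w(M)$. The cup product gives a map
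\[
R\otimes C^w(M)\to\RHom\bigl((T\otimes\cS)^{\otimes2},\omega\bigr)
\]
whose composite with assembly is $\Delta$. So the construction of Section~\ref{sec:signature} makes $T\otimes\cS$ a quadratic Poincar\'e sheaf which assembles to $\sigma_T(M)$.

By Lemma~\ref{lem:signature}~(ii), an odd multiple of $\Theta$ annihilates $\sigma_T(M)$. Let $T_1$ be its signed permutation lattice, and put
\[
\cF=T_1\otimes T\otimes\cS .
\]
By~(1), the class of $\cF$ is null in $\bfL_\Z^{\langle-\infty\rangle}$-homology. Choose a null-homotopy and map it to the diagram of rings $\Z_2\to\Q_2\leftarrow\Q\to\Q_p\leftarrow\Z_p$. By~(2) we obtain null-cobordisms $\cW_2$, $\cW_\Q$ and $\cW_p$ of $\cF$ over $\Z_2$, $\Q$ and $\Z_p$, such that
\begin{equation}\label{eq:arithmetic}
\cW_2\cup_\cF\cW_\Q\text{ bounds over }\Q_2,\qquad\cW_\Q\cup_\cF\cW_p\text{ bounds over }\Q_p .
\end{equation}

Take the $k$-skeleton of the image of $X^D$ in $B$, together with its $H$-translates. Let $\cU$ be its open star in the barycentric subdivision. From now on we restrict everything to $\cU$. Every involution fixing a point of $\cU$ is inverting, and $\cU$ retracts equivariantly by deformation onto a complex of dimension at most $k$. Over $\F_2$ the sheaf $\cF$ splits as $\cF_I\perp\cF_0$, according to $T_{(2)}=I\perp T_0$.

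\begin{lemma}\label{lem:Lagrangian}
Over $\cU$ the sheaf $\cF_I$ has a Lagrangian $\cW_I=I_1[-l]$, where $I_1=T_1\otimes I\otimes\F_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:T}~(v), the constant sheaves $I_1$ and $I_1\otimes I_1$ have projective stalks. Hence $H^i_H(\cU;I_1\otimes I_1)=0$ for $i>k$. As $I_1$ is self-dual and $l>k$, the triangle $I_1\to\cF_I\to I_1[-l]$ splits. The restriction of the quadratic structure to the summand $I_1[-l]$ lies in
\[
\pi_0\bigl((R\Gamma_H(\cU;I_1\otimes I_1)[l])_{h\tau}\bigr).
\]
This group vanishes, since the complex inside is $(l-k)$-connective. Any null-homotopy makes $I_1[-l]$ a Lagrangian, as one sees on the cohomology of the stalks.
\end{proof}

\subsection{Rank functions}

Fix $\chi\in\cX$, and identify the $m$-th roots of unity in algebraic closures of our coefficient fields. For a sheaf $\cE$ define a constructible function on $\cU\cap B^A$ by
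\[
\rk\cE(x)=\sum_{\langle a\rangle=A}\chi(a)^{-1}\ch(\cE_x)(a)\pmod2 .
\]
Here $\ch$ is the virtual character, or the Brauer character in characteristic $2$. The sum is an integer, being an integral combination of Ramanujan sums. The function $\rk\cE$ is $H_0$-invariant and additive in $\cE$. It is unchanged by extension of scalars and by reduction from $\Z_2$ to $\F_2$.

Let $\DD$ be the duality operator on constructible functions on $\cU\cap B^A$, and put $\Nm\rho=\rho+z^*\DD\rho$.

\begin{lemma}\label{lem:rank}\
\begin{enumerate}[(i)]
\item If $\cW$ is a null-cobordism of $\cE$, then $\rk\cE=\Nm\rk\cW$;
\item $\rk\cE=0$ if $\cE$ is defined over $\Z_p$, or is the tensor product of $\cS$ with a constant complex;
\item $\rk\cW_I=1$;
\item If a Galois automorphism $\gamma$ raises $\bar m$-th roots of unity to the power $2^{-j}$, then $\rk(\gamma\cE)=g^*\rk\cE$. In particular $\rk\cE$ is $g$-invariant if $\cE$ is defined over $\Q_2$ or $\Q_p$.
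\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sheaf $\cE$ is an extension of $\cW$ and a shift of its dual. The stalk of the dual at $x$ is built from the duals of the stalks on the simplices of the star of $x$. Only simplices in $B^A$ contribute to its character at a generator $a$. Dualizing a representation replaces $a$ by $a^{-1}=zaz^{-1}$.

(ii) The character of a projective $\Z_pA$-module vanishes on elements of order divisible by $p$. The stalks of $\cS$ are perfect over $\Z A$.

(iii) By Lemma~\ref{lem:Theta}, the character of $T_1$ has a constant odd value on the generators of $A$. The character of $I$ is a constant sign there, and $\sum_a\chi(a)^{-1}=\pm m/\bar m$.

(iv) Both operations replace $\chi$ by $\chi^{2^j}$ in the definition. Such a $\gamma$ exists over $\Q_2$. It exists over $\Q_p$ by the definition of $C_{D,p}$.
\end{proof}

\begin{lemma}\label{lem:functions}
There are $H_0$-invariant constructible functions $\rho,\rho_1\colon\cU\cap B^A\to\Z/2$ with
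\[
\Nm\rho=1,\qquad\rho+g^*\rho=\Nm\rho_1 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:arithmetic} and Lemma~\ref{lem:rank} we have $\rk\cW_2=\Nm\rho'$, where $\rho'$ is $g$-invariant.

The sheaf $\cF_0$ is a sum of terms $q\otimes T''\otimes\cS$. Here $q$ is a quadratic form over $\F_2$ with trivial action, and the quadratic structure comes from $q$. Over $\overline\F_2$ each $q$ has a Lagrangian $L$. These give a null-cobordism $\cW_0$ of $\cF_0$ with $\rk\cW_0=0$. The closed sheaf
\[
\cE=\cW_2\cup_\cF(\cW_I\oplus\cW_0)
\]
over $\overline\F_2$ has $\rk\cE=1+\Nm\rho'$. By~(3) it has a null-cobordism $\cV$. Put $\rho=\rk\cV+\rho'$. Then $\Nm\rho=1$.

Let $\gamma$ be the $(-j)$-th power of Frobenius. As $\cW_2$ and $\cW_I$ are defined over $\F_2$, the sheaf $\gamma\cE$ arises from $\cE$ by replacing each $L$ by $\gamma L$. These two null-cobordisms of $q$ are cobordant relative to $q$, because $L_1(\overline\F_2)=0$. Tensoring with $T''\otimes\cS$ gives a cobordism $\cV_0$ from $\cE$ to $\gamma\cE$, which is a product apart from pieces of rank zero. Thus $\rk\cV_0=\rk\cE=\rk\gamma\cE$. The closed sheaf $\cV\cup\cV_0\cup\gamma\cV$ has rank
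\[
\rk\cV+g^*\rk\cV+\rk\cE=\rho+g^*\rho+\Nm\rk\cV .
\]
It bounds by~(3), which gives $\rho_1$.
\end{proof}

\subsection{Characteristic cycles}

A constructible function $\rho$ on a real analytic manifold $V$ has a characteristic cycle $CC(\rho)$. This is a subanalytic cycle with closed support in $T^*V$, of dimension $\dim V$. The assignment is additive and natural under analytic diffeomorphisms. It sends $1$ to the zero section, and it transforms $\DD$ into fiberwise multiplication by $-1$. See~\cite[Chapter~IX]{KS}. We reduce it modulo $2$.

\begin{proof}[Proof of Theorem~\ref{the:main}~\textup{(\ref{main:obstr})}]
The elements $z$ and $g$ act on the manifold $V=(\wt\cU\cap X^A)/C^0$, and they commute. Since $C^0$ maps into $H_0$, the functions of Lemma~\ref{lem:functions} induce functions on $V$. Let $\Xi$ and $\Xi_1$ be their characteristic cycles. Let $\iota$ be the involution of $T^*V$ given by $z$ followed by multiplication by $-1$. Then
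\[
(1+\iota)\Xi=[V],\qquad(1+g^{-1})\Xi=(1+\iota)\Xi_1 .
\]

Let $\mathcal T$ be the mapping torus of $g$ on $T^*V$. It is a vector bundle over the mapping torus $V_g$ of $g$ on $V$. By Poincar\'e duality, its $\langle\iota\rangle$-equivariant cohomology modulo $2$ is computed by polynomials in a variable $t$ whose coefficients are subanalytic chains with closed support, with differential $\partial+t(1+\iota)$. The differential of
\[
t\cdot(\Xi\times[0,1])+\Xi_1
\]
is $t^2\cdot[V_g]$. So $t^2$ annihilates the equivariant Euler class of $\mathcal T\to V_g$.

Restrict this relation to the mapping torus $F$ of $g$ on $(\wt\cU\cap X^D)/C^0$, which is fixed by $\iota$. There $\iota$ acts by $-1$ on $T^*X^D$ and trivially on the conormal bundle $\nu_D$. With $f=\dim X^D$ we get
\[
t^2\cdot w_k(\nu_D)\cdot\bigl(t^f+w_1(T^*X^D)\,t^{f-1}+\cdots\bigr)=0\quad\text{in }H^*(F;\F_2)[t].
\]
Hence $w_k(\nu_D)$ vanishes on $F$. But $F$ contains the $k$-skeleton of the mapping torus $(X^D\times\R)/C$, which is a classifying space for $C$. So $w(D)$ vanishes on $C$.
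\end{proof}

\section{Special classes of lattices}\label{sec:special}

\begin{proof}[Proof of Theorem~\ref{the:split}]
The group $\Gamma$ is a lattice in $\R^n\rtimes G$. Take $\pi=\Z^n$. Finite subgroups of $\Gamma$ embed in $G$. For $D\subseteq\Gamma$ dihedral, $\nu_D$ is the flat bundle whose fiber $W$ is the sign-isotypic summand of $\R^n$.

Assume (a), (b) and (c). Let $P\subseteq G$ be the $2$-group generated by $z$ and the image of $C'_D$. Its only involution is $z$, so it acts faithfully both on the elements of prime order of $A$ and on $W$. Hence the pairs in $C'_D$ with $j=0$ act trivially on $W$, and $\nu_D\to F_D$ is pulled back from a circle. If $k_D\ge2$ it has a nowhere vanishing section. If $k_D=1$, then $P=\langle z\rangle$. By~(c) no pair in $C'_D$ maps to $z$, so the bundle is trivial. Now apply Theorem~\ref{the:main}~(\ref{main:exist}).

Conversely, suppose that $\Gamma$ has a space form. Then (a) holds, and Theorem~\ref{the:main}~(\ref{main:obstr}) applies whenever $k_D\le1$. If $k_D=0$, then $w(D)=1$, which proves~(b). Suppose that $k_D=1$, that $2^j\equiv-1\pmod m$, and that $m$ is not exceptional. Then $(z,j)$ lies in some $C_{D,p}$ and reverses the line $W$. So $w(D)$ does not vanish on $C_{D,p}$. This proves~(c).
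\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Kleinian}]
A finite subgroup of $\mathrm{SO}(3)$ without $\Z/2\times\Z/2$ is cyclic, or dihedral of twice odd order. Suppose that all finite subgroups of $\Gamma$ are of this kind. For $D$ dihedral, $X^A$ is a geodesic and $X^D$ is a point, and the first coordinate of a pair in $C_D$ is $1$ or $z$. So $\nu_D$ is a line bundle over a circle. It is nontrivial exactly if $-1$ is a power of $2$ modulo $m$. In that case the same holds modulo each prime $p\mid m$, which means that $2$ has even order modulo $p$. Apply Theorem~\ref{the:main}~(\ref{main:exist}), and apply Theorem~\ref{the:main}~(\ref{main:obstr}) to the subgroups of order $2p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By Theorem~\ref{the:main} we need only show that $w(D)=0$ implies that $\nu_D$ has a nowhere vanishing section. The hypothesis says that $k_D\ge\dim F_D$. The claim is clear if $k_D>\dim F_D$ or $k_D=1$. Otherwise the only obstruction is the twisted Euler class, which lies in a top cohomology group isomorphic to $\Z$ or $\Z/2$. It is a torsion class, because on a finite covering of $F_D$ the bundle is pulled back from a manifold of dimension $\dim X^D<k_D$. So it is zero in the first case, and it is detected by $w(D)$ in the second.
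\end{proof}

\begin{example}[The obstruction is not local]\label{exa:global}
Let $D$ have order $6$, and put $\Gamma=\Z^2\rtimes(D\times\Z)$. Here $D$ acts by the sign, and the generator $h$ of $\Z$ acts by $\operatorname{diag}(1,-1)$. The subgroup $\Z^2\rtimes(D\times2\Z)\cong\Z^3\rtimes D$ has index two and contains all finite subgroups. It has a space form by Theorem~\ref{the:split}.

For $\Gamma$ itself, $C_D\cong\Z^2$ is generated by $(h,0)$ and $(z,1)$. If $x,y$ is the dual basis of $H^1(C_D;\F_2)$, then $w(D)=y(x+y)=xy\ne0$. A space form would have $l$ odd, since $\Gamma$ contains $\Z/3$, and hence $l>2=k_D$. So $\Gamma$ has no space form.
\end{example}

\begin{remark}[The prime $7$]\label{rem:seven}
This remark is an illustration and is not used in any proof. Let $|A|=7$. Then $\Z_2A=\Z_2\times\cO\times\cO$. The last two factors are interchanged by $z$, and also by the involution of the group ring. Consider an odd-dimensional surgery kernel over $\Z D$ which is a $2$-primary linking form without $A$-invariants. Milnor's obstruction is of this type. The kernel splits canonically as $K_+\oplus zK_+$, and both summands are Lagrangians over $\Z A$.

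This does not solve the surgery problem over $\Z D$. But after crossing with an interval which $z$ reverses, one can kill $K_+$ at one end and $zK_+$ at the other. This is the choice~\eqref{eq:sections}, in which $s_\chi$ points one way for the squares modulo $7$ and the other way for the nonsquares. For $|A|=3$ we have $\Z_2A=\Z_2\times\cO$, and there is no such splitting.
\end{remark}

\section{Appendix: Open questions}

\begin{enumerate}
\item Theorem~\ref{the:main} leaves a gap between the vanishing of $w(D)$ and the existence of a section when $2\le k_D\le\dim X^D$. Can the exact condition be expressed by the Euler class of $\nu_D$ modulo a power of $2$?

\item Is condition~(c) of Theorem~\ref{the:split} necessary when $m$ is exceptional? The subgroup $C_{D,p}$ entered our proof only through the $\langle-\infty\rangle$-decoration, which suggests that the answer involves $K_{-1}(\Z A)$.

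\item What is the least possible value of $l$?

\item What are the structure sets of the space forms constructed here? Which invariants must be added to the splitting obstructions and $\rho$-invariants of~\cite{DL} in order to detect them?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS} A.~Adem and J.~H. Smith, \emph{Periodic complexes and group actions}, Ann. of Math. (2) 154 (2001).

\bibitem{Ba} A.~Bartels, \emph{On the domain of the assembly map in algebraic $K$-theory}, Algebr. Geom. Topol. 3 (2003).

\bibitem{BFL} A.~Bartels, F.~T. Farrell and W.~L\"uck, \emph{The Farrell-Jones Conjecture for cocompact lattices in virtually connected Lie groups}, J. Amer. Math. Soc. 27 (2014).

\bibitem{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian $K$-theory for stable $\infty$-categories II}, arXiv:2009.07224.

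\bibitem{CP} F.~X. Connolly and S.~Prassidis, \emph{Groups which act freely on $\R^m\times S^{n-1}$}, Topology 28 (1989).

\bibitem{Da} J.~F. Davis, \emph{The surgery semicharacteristic}, Proc. London Math. Soc. (3) 47 (1983).

\bibitem{DL98} J.~F. Davis and W.~L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory 15 (1998).

\bibitem{DL} J.~F. Davis and W.~L\"uck, \emph{Manifolds homotopy equivalent to certain torus bundles over lens spaces}, arXiv:1907.03345.

\bibitem{Dr} A.~Dress, \emph{Induction and structure theorems for orthogonal representations of finite groups}, Ann. of Math. (2) 102 (1975).

\bibitem{EL} A.~L. Edmonds and R.~Lee, \emph{Compact Lie groups which act on Euclidean space without fixed points}, Proc. Amer. Math. Soc. 55 (1976).

\bibitem{FH} F.~T. Farrell and W.~C. Hsiang, \emph{The topological-Euclidean space form problem}, Invent. Math. 45 (1978).

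\bibitem{HP1} I.~Hambleton and E.~K. Pedersen, \emph{Bounded surgery and dihedral group actions on spheres}, J. Amer. Math. Soc. 4 (1991).

\bibitem{HP2} I.~Hambleton and E.~K. Pedersen, \emph{More examples of discrete co-compact group actions}, arXiv:1301.7267.

\bibitem{HTW} I.~Hambleton, L.~R. Taylor and B.~Williams, \emph{Dress induction and the Burnside quotient Green ring}, Algebra Number Theory 3 (2009).

\bibitem{HY} I.~Hambleton and E.~Yal\c{c}{\i}n, \emph{Group actions on spheres with rank one prime power isotropy}, arXiv:1503.06298.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{Le} R.~Lee, \emph{Semicharacteristic classes}, Topology 12 (1973).

\bibitem{LO} W.~L\"uck and B.~Oliver, \emph{The completion theorem in $K$-theory for proper actions of a discrete group}, Topology 40 (2001).

\bibitem{MTW} I.~Madsen, C.~B. Thomas and C.~T.~C. Wall, \emph{The topological spherical space form problem II}, Topology 15 (1976).

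\bibitem{Mi} J.~Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. 79 (1957).

\bibitem{R1} A.~Ranicki, \emph{The algebraic theory of surgery I, II}, Proc. London Math. Soc. (3) 40 (1980).

\bibitem{R2} A.~Ranicki, \emph{Algebraic $L$-theory and topological manifolds}, Cambridge Univ. Press, 1992.

\bibitem{Sw} R.~G. Swan, \emph{Induced representations and projective modules}, Ann. of Math. (2) 71 (1960).

\bibitem{UY} \"O.~\"Unl\"u and E.~Yal\c{c}{\i}n, \emph{Fusion systems and constructing free actions on products of spheres}, arXiv:1006.5797.

\bibitem{Wa} C.~T.~C. Wall, \emph{On the classification of Hermitian forms III}, Invent. Math. 19 (1973).

\bibitem{We} M.~Weiss, \emph{Visible $L$-theory}, Forum Math. 4 (1992).

\bibitem{WW} M.~Weiss and B.~Williams, \emph{Automorphisms of manifolds and algebraic $K$-theory II}, J. Pure Appl. Algebra 62 (1989).

\end{thebibliography}

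\end{document}
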